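\documentclass{article}

\usepackage{hyperref}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{conjecture}[theorem]{\bf Conjecture}

\title{Random sets of colours and long rainbow cycles:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An edge-coloured graph is rainbow if no colour is repeated on it. Alon,
Pokrovskiy and Sudakov proved that, for large $n$, each proper edge-colouring
of $K_n$ has a rainbow cycle of length at least $n-24n^{3/4}$. We give a short
proof of this theorem, with $8$ in place of $24$. A switching argument covers
almost all vertices by a rainbow union of about $n^{1/4}$ paths. These are then
joined greedily by paths of two edges, whose colours were set aside at random.
The proof needs no expansion estimates and no rotation lemma, and the only
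result it quotes is Chernoff's bound.
\end{abstract}

\section{Introduction}

An edge-colouring of a graph is \emph{proper} if each colour class is a
matching, and a subgraph is \emph{rainbow} if it has at most one edge from each
class. Rainbow subgraphs of properly coloured complete graphs are closely
related to transversals in Latin squares, and one of the basic questions about
them is how long a rainbow path or cycle one can guarantee. Hahn~\cite{Hahn}
conjectured in 1980 that there is always a rainbow Hamiltonian path. Maamoun
and Meyniel~\cite{MM} gave counterexamples whose order is a power of two, and
Andersen then proposed that at most one vertex has to be left out.

\begin{conjecture}[Andersen, \cite{Andersen}]\label{Conj}
In any proper edge-colouring of $K_n$, some path on $n-1$ vertices is rainbow.
\end{conjecture}

The early results reached only a fixed proportion of the vertices. Rainbow
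cycles of length $n/2-1$ were found by Akbari, Etesami, Mahini and
Mahmoody~\cite{AEMM}, and of length $(4/7-o(1))n$ by Gy\'arf\'as, Ruszink\'o,
S\'ark\"ozy and Schelp~\cite{GRSS}. For paths, Gebauer and Mousset~\cite{GM}
and Chen and Li~\cite{CL} obtained $(3/4-o(1))n$. The first asymptotically
optimal bound is due to Alon, Pokrovskiy and Sudakov~\cite{APS}, who found a
rainbow cycle of length $n-24n^{3/4}$. Balogh and Molla~\cite{BM} refined their
method and reduced the error term to $O(\sqrt n\log n)$. Recently Bowtell,
Montgomery, M\"uyesser and Pokrovskiy~\cite{BMMP} proved
Conjecture~\ref{Conj} for large $n$ and obtained cycles of length $n-O(1)$.
Their argument is much more involved, and relies on Montgomery's work on the
Ryser--Brualdi--Stein conjecture.

The purpose of this note is to give a short proof of the theorem of Alon,
Pokrovskiy and Sudakov, in the following slightly stronger form.

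\begin{theorem}\label{Main}
If $n$ is large enough, then any proper edge-colouring of $K_n$ has a rainbow
cycle on at least $n-8n^{3/4}$ vertices.
\end{theorem}

The proofs in \cite{APS} and \cite{BM} have three parts. They show that a
random set of colours spans many edges between every two large sets of
vertices. They find a rainbow path forest in the other colours. Finally, they
apply a rotation lemma repeatedly to grow one path at the expense of the rest.
We keep the second part, with a shorter proof, and dispense with the other two.
In their place we use the next lemma, which concerns only single vertices and
pairs of vertices and follows directly from Chernoff's bound.

\begin{lemma}\label{Reserve}
Let $n$ be large enough, let $K_n$ be properly edge-coloured, and let $R$ be
any set of $\lceil 2n^{3/4}\rceil$ vertices. There is a set $C$ of colours such
that the spanning subgraph $H$ consisting of all edges with colours in $C$ has
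the following properties.
\begin{enumerate}[(i)]
\item $\Delta(H)\le 5n^{3/4}$.
\item Any two vertices outside $R$ have at least $6n^{1/4}$ common
$H$-neighbours in~$R$.
\end{enumerate}
\end{lemma}

Joining paths through a reserve of vertices and colours is a known technique.
Montgomery, Pokrovskiy and Sudakov~\cite[Section 9]{MPS} used a random reserve
to connect pairs of vertices by rainbow paths of length three. The closest
argument to ours that we know is due to Buci\'c, Frederickson, M\"uyesser,
Pokrovskiy and Yepremyan~\cite{BFMPY}, see also Wilson~\cite{Wilson}. They
combine a random reserve with a rainbow path forest and robust expansion to
find rainbow paths of length $(1-o(1))d$ in dense $d$-regular digraphs. Our
contribution is the observation that in $K_n$ connections of length two already
give the error term $O(n^{3/4})$, together with the short treatment of path
forests in Section~\ref{SecForest}.

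\subsection*{Notation}
We write $c(e)$ for the colour of an edge $e$, and $d_G(v)$, $\delta(G)$,
$\Delta(G)$ for the degree of a vertex $v$ and the minimum and maximum degree
of a graph $G$. A \emph{path forest} is a union of vertex-disjoint paths. A
single vertex counts as a path, and is then both of its ends.

\section{Random sets of colours}

In this section we prove Lemma~\ref{Reserve}. We use Chernoff's bound in the
following form, see \cite[Corollary 2.3]{JLR}.

\begin{lemma}\label{Chernoff}
If $Z$ is a binomial random variable with mean $\mu$ and $0<\varepsilon<1$,
then $\mathbb P(|Z-\mu|>\varepsilon\mu)\le 2e^{-\varepsilon^2\mu/3}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Reserve}]
Let $p=2n^{-1/4}$. Form two sets of colours $C_1$ and $C_2$ by putting each
colour into each set with probability $p$, all choices being independent. The
two sets may overlap. Let $C=C_1\cup C_2$.

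The edges at a vertex $v$ have distinct colours, so $d_H(v)$ is binomial with
mean $(2p-p^2)(n-1)\le 4n^{3/4}$. For distinct $u,v\notin R$, let $Z_{u,v}$ be
the number of $w\in R$ with $c(uw)\in C_1$ and $c(vw)\in C_2$. Each such $w$ is
a common neighbour of $u$ and $v$ in $H$. As $w$ runs over $R$, the colours
$c(uw)$ are distinct, and so are the colours $c(vw)$. Since $C_1$ and $C_2$ are
independent, $Z_{u,v}$ is binomial with mean $p^2|R|\ge 8n^{1/4}$.

There are at most $n^2$ variables $d_H(v)$ and $Z_{u,v}$, and for large $n$
each has mean at least $8n^{1/4}$. By Lemma~\ref{Chernoff} with
$\varepsilon=1/4$, the probability that any of them differs from its mean by
more than a quarter of that mean is at most $2n^2e^{-n^{1/4}/6}<1$. Hence some
choice of $C$ satisfies (i) and (ii).
\end{proof}

\section{Rainbow path forest}\label{SecForest}

The other ingredient is a version of \cite[Lemma 3.1]{APS}, which in turn
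follows Andersen~\cite{Andersen}. The switches and the growth argument below
come from that proof, and arguments of this type go back to work on Latin
squares by Brouwer, de Vries and Wieringa~\cite{BVW} and
Woolbright~\cite{Woolbright}. The difference is that we make one switch at a
time and keep a rainbow path forest throughout. There is then no chain of
exchanges to trace back and verify.

\begin{lemma}\label{Forest}
Let $G$ be a properly edge-coloured graph with minimum degree $d$, and let $r$
be an integer with $1\le r\le |V(G)|$. Then $G$ contains a rainbow path forest
with exactly $r$ paths and at least $\frac{r}{r+1}(d+2)$ vertices.
\end{lemma}

\begin{proof}
Among the rainbow path forests with exactly $r$ paths, let $\mathcal P$ have
the largest number of vertices, say $N$. Choose one end of each path, call
these ends $s_1,\dots,s_r$ the \emph{roots}, and orient each path away from its
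root. Each of the other $N-r$ vertices $y$ of $\mathcal P$ has a unique
incoming edge $e_y$.

Suppose that $x$ is a non-root vertex of the current forest, and that $s_ix$ is
an edge of $G$ whose colour is missing from this forest. We may then
\emph{move $x$ to $s_i$}: delete the edge entering $x$ and add $s_ix$, oriented
towards $x$. We consider sequences of moves which start from $\mathcal P$ and
use each root at most once. A move cuts off a directed path which starts at $x$
and contains no root, and attaches it to a previously unused root. So, by
induction, every such sequence yields a rainbow forest of $r$ paths on
$V(\mathcal P)$, in which each path contains exactly one root and is oriented
away from it, and each unused root is still an end of its path.

Let $X_i$ be the set of vertices that are moved in at least one sequence using
only roots from $\{s_1,\dots,s_i\}$. Thus $X_0=\emptyset$. We claim that
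\begin{equation}\label{Growth}
|X_i|\ge |X_{i-1}|+d+1-N\qquad\text{for } i=1,\dots,r.
\end{equation}

Fix $i$, and call the colours $c(e_y)$ with $y\notin X_{i-1}$ \emph{blocked}.
There are $N-r-|X_{i-1}|$ of them. Every other colour is missing from some
forest obtained using only roots from $\{s_1,\dots,s_{i-1}\}$. Indeed, either
it is missing from $\mathcal P$ itself, or it equals $c(e_y)$ for some
$y\in X_{i-1}$. In the second case, take a sequence that moves $y$ and stop
right after the first move of $y$.

As the colouring is proper, $s_i$ has at least
\[
d-(r-1)-(N-r-|X_{i-1}|)=|X_{i-1}|+d+1-N
\]
neighbours $x$ in $G$ such that $x$ is not a root and $c(s_ix)$ is not blocked.
For any such $x$, take a forest as above from which $c(s_ix)$ is missing. In
this forest $s_i$ is unused, so it is an end of its path. If
$x\notin V(\mathcal P)$, then adding $s_ix$ contradicts the maximality of $N$.
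So $x\in V(\mathcal P)$, and we can move $x$ to $s_i$. Hence $x\in X_i$, which
proves~\eqref{Growth}.

Summing \eqref{Growth} over $i$ gives $N-r\ge |X_r|\ge r(d+1-N)$, that is,
$N\ge \frac{r}{r+1}(d+2)$.
\end{proof}

\section{Long rainbow cycle}

We now combine the two lemmas. We set aside the vertices and colours of
Lemma~\ref{Reserve}, find a path forest in what remains, and use the reserve to
join its paths in a cyclic order.

\begin{proof}[Proof of Theorem~\ref{Main}]
Take $R$, $C$ and $H$ as in Lemma~\ref{Reserve}, and let
$r=\lfloor n^{1/4}\rfloor\ge 2$. Let $G$ be obtained from $K_n$ by deleting the
vertices of $R$ and the edges of $H$. By (i),
$\delta(G)\ge n-1-|R|-\Delta(H)\ge n-7n^{3/4}-2$. So Lemma~\ref{Forest} gives a
rainbow path forest $P_1\cup\dots\cup P_r$ in $G$ with at least
\[
\Big(1-\frac1{r+1}\Big)\big(n-7n^{3/4}\big)\ge n-8n^{3/4}
\]
vertices. Let $P_i$ run from $a_i$ to $b_i$, and put $a_{r+1}=a_1$.

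For $i=1,\dots,r$ in turn, we choose $w_i\in R$ such that $b_iw_i$ and
$w_ia_{i+1}$ are edges of $H$, and neither the vertex $w_i$ nor the colours of
these two edges were used at an earlier step. By (ii), the vertices $b_i$ and
$a_{i+1}$ have at least $6r$ common $H$-neighbours in $R$. The earlier steps
used fewer than $r$ vertices and fewer than $2r$ colours. A colour appears at
most once at $b_i$ and at most once at $a_{i+1}$, so it excludes at most two
candidates. In total fewer than $5r$ candidates are excluded, and $w_i$ can be
chosen. The two new edges meet at $w_i$, so their colours are different.

The $2r$ added edges have distinct colours from $C$, while the forest uses no
colour from $C$. Therefore $P_1w_1P_2w_2\dots P_rw_r$ is a rainbow cycle, and it
has at least $n-8n^{3/4}$ vertices.
\end{proof}

\section{Concluding remarks}

The proof also allows us to prescribe the length of the cycle. Let $\ell$ be an
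integer with $2n^{1/4}\le\ell\le n-8n^{3/4}$. Before joining the paths, delete
end vertices one at a time, keeping every path nonempty, until $\ell-r$
vertices remain. The resulting rainbow cycle has length exactly $\ell$.

The exponent $3/4$ comes from balancing three losses, of order $|R|$, $pn$ and
$n/r$. The greedy joining requires $p^2|R|$ to be at least of order $r$. If all
three losses are $O(k)$, this means that $k^3/n^2=\Omega(n/k)$, or
$k=\Omega(n^{3/4})$. So a different choice of parameters will not recover the
stronger bounds of \cite{BM} and \cite{BMMP}. On the other hand,
Lemma~\ref{Forest} with $r=\lfloor\sqrt n\rfloor$ gives a rainbow path forest
in $K_n$ with $n-O(\sqrt n)$ edges. It would be interesting to find an equally
short argument that gives a rainbow cycle of this length.

\end{document}
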